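# Khovanov's sl(3) link homology by counting Tait colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of Khovanov's theorem that the integral sl(3) foam complex is a link invariant categorifying the quantum sl(3) invariant. We first show, directly from the definition, that the rank of the group assigned to a web is at most the number of its Tait colourings. This count replaces the two hard foam identities used in earlier proofs. The circle, digon and square decompositions then become three cases of one argument.

## 1. Introduction

Khovanov [Kh] assigns a graded abelian group $F(\Gamma)$ to each web $\Gamma$, and a complex $F(D)$ to each oriented link diagram $D$. We recall his definitions in §2 and prove his theorem over $\mathbb Z$, with both gradings.

**Theorem (Khovanov).**

(a) *The group $F(\Gamma)$ is free, and its graded rank is the Kuperberg bracket $\langle\Gamma\rangle$.*

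(b) *If $D_1$ and $D_2$ differ by a Reidemeister move, then $F(D_1)$ and $F(D_2)$ are homotopy equivalent complexes of graded abelian groups.*

(c) *The bigraded homology of $F(D)$ is a link invariant. Its graded Euler characteristic is the quantum sl(3) invariant.*

### Known proofs

The main difficulty is to decompose $F(\Gamma)$ when $\Gamma$ has a digon or square face. The expected summands are easy to find. One must show that nothing else is there.

Khovanov does this by proving two identities that decompose the identity foam, later called the *tube* and *rocket* relations. Each requires a case analysis of the ways to close up the foams. For the square, this means analysing foams bounded by the cube graph. The propositions needed for the Reidemeister moves are left to the reader.

Later treatments include the following; see [KS] for a survey.

- Mackaay and Vaz [MV] give explicit homotopies for a more general theory. They refer to Khovanov's argument for the two identities.
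- Morrison and Nieh [MN] treat the moves by Gaussian elimination. They invert 2 and 3, and the two identities are among their defining relations.
- Queffelec and Rose [QR] treat all sl($N$) using categorified quantum groups.
- Robert and Wagner [RW] evaluate foams by a sum of rational functions over colourings. Akhmechet and Khovanov [AK] give the version for oriented sl(3) foams. In this approach one proves that the sum is a polynomial, and then verifies the local identities colouring by colouring, tracking signs and Euler characteristics of bicoloured surfaces.

### What is new

Let $\operatorname{Tait}(\Gamma)$ be the number of *Tait colourings* of $\Gamma$: colourings of its edges and loops with three colours, distinct at each vertex. Before establishing any local relation, we prove that
$$\operatorname{rank}F(\Gamma)\le \operatorname{Tait}(\Gamma).$$
The expected summands already have this total rank, and $F(\Gamma)$ is torsion-free by definition. So nothing else is there.

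As a result, the tube and rocket relations never have to be verified, and no relations for moving dots across seams are needed. The only local facts we use are:

- the values of dotted spheres;
- the formula "unzip after zip is a difference of two dots";
- the vanishing of an undotted bubble;
- one isotopy.

We build all the decompositions from the maps that occur in the differential. Most compositions needed for the Reidemeister moves are then known by definition.

Several ingredients are borrowed. Passing from $x^3=0$ to $x^3=1$ is Gornik's deformation [Go]. Sums over foam colourings come from [RW]. The link between polynomial coefficients and colourings is classical [AT]. For unoriented foams in characteristic 2, the analogous rank bound follows from [KR, Proposition 4.18] (see [Bo]), where it comes after the local relations. The cancellations in §5 follow the pattern of [Kh] and [BN]. To my knowledge, the direct proof of the bound and its use in place of the local relations are new.

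No result about foams or link homology is assumed. Besides Reidemeister's theorem and textbook algebra, we use one fact about diagrams [Po, Theorem 1.2, with all crossings switched]:

> Every oriented Reidemeister move is a composite of moves of types I and II and the braid move $\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}\leftrightarrow\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$.

## 2. Definitions

**Webs.** A *web* is an oriented trivalent plane graph in which every vertex is a source or a sink. Vertexless loops are allowed. The Kuperberg bracket [Ku] is determined by $\langle\emptyset\rangle=1$ and three rules:

- $\langle\Gamma\rangle=(q^{-2}+1+q^2)\langle\Gamma'\rangle$ if $\Gamma'$ is obtained by removing an innermost loop;
- $\langle\Gamma\rangle=(q^{-1}+q)\langle\Gamma'\rangle$ if $\Gamma'$ is obtained by replacing a digon face and its two legs by one strand;
- $\langle\Gamma\rangle=\langle\Gamma'\rangle+\langle\Gamma''\rangle$ if $\Gamma',\Gamma''$ are obtained by removing a square face and joining its four legs in the two planar ways.

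**Foams.** A *pre-foam* is obtained from a compact orientable surface by gluing its boundary circles in triples. The components of the surface are *facets*, and the glued circles are *seams*. Facets may carry dots, and the three sheets at each seam are cyclically ordered.

A *closed foam* is a pre-foam embedded in $\mathbb R^3$, with facets oriented so that the three sheets at a seam induce the same orientation on it. This orientation and that of $\mathbb R^3$ determine the cyclic order.

A *foam* $U:\Gamma_0\to\Gamma_1$ is the corresponding cobordism between webs in $\mathbb R^2\times[0,1]$. Foams compose by stacking. If $U$ has $d(U)$ dots, its degree is
$$\deg U=\chi(\partial U)-2\chi(U)+2d(U).$$
Degree is additive under composition.

(Stacking cannot produce a seam along which the sheets are permuted. The closed-up complex is a 2-cycle mod 3 in $\mathbb R^3$. Its complementary regions therefore have labels in $\mathbb Z/3$ that increase by 1 across each sheet, and the three regions at a seam have different labels.)

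**Evaluation.** Khovanov's evaluation $F(W)\in\mathbb Z$ of pre-foams is specified by three rules. Lemma 1 will show that they are consistent.

- **(E1)** $F$ is multiplicative under disjoint union. A sphere with two dots has value $-1$, and an undotted torus has value $3$. Every other closed connected surface, with or without dots, has value $0$.
- **(E2)** Cut a facet of $W$ along a circle and cap off with discs carrying $i$ and $j$ dots, obtaining $W_{ij}$. Then $F(W)=-\sum_{i+j=2}F(W_{ij})$.
- **(E3)** Three discs on one seam, carrying $a,b,c$ dots in cyclic order, have value $1$ if $(a,b,c)$ is a rotation of $(0,1,2)$. The value is $-1$ for a rotation of $(0,2,1)$, and $0$ otherwise.

The group $F(\Gamma)$ is generated by the foams $U:\emptyset\to\Gamma$. A combination $\sum a_iU_i$ is zero exactly when $\sum a_iF(VU_i)=0$ for every $V:\Gamma\to\emptyset$. Thus **$F(\Gamma)$ is torsion-free**, and $F(\emptyset)=\mathbb Z$. Degree gives a grading, by Lemma 1. We write $\{n\}$ for the shift up by $n$.

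Foams act on these groups by composition, and we use the same letter for a foam and its map. Foams that are homeomorphic relative to the boundary, respecting dots and cyclic orders, give the same map. In particular, foams supported over disjoint discs commute. We suppress planar isotopies of webs.

**Basic foams.** The *cup* $\iota$ creates an innermost loop and the *cap* $\varepsilon$ removes it. Both have degree $-2$. A dot on an identity foam has degree $2$.

Let $I$ be two parallel upward strands. Let $H$ be the web with the same endpoints in which the lower ends enter a sink, the upper ends leave a source, and a *middle edge* joins the source to the sink.

The *zip* $z:I\to H$ presses the two sheets of $I\times[0,1]$ together along a half-disc at the top. That half-disc is bounded by the middle edge and a seam arc. The *unzip* $u:H\to I$ is the reflected foam. Both have degree 1. Any edge between two vertices of a web can be unzipped.

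**The complex.** Replace each crossing of $D$ as follows:
$$
\begin{aligned}
\text{positive:}&\quad I\{-2\}\xrightarrow{\ z\ }H\{-3\}&&\text{in homological degrees }0,1,\\
\text{negative:}&\quad H\{3\}\xrightarrow{\ u\ }I\{2\}&&\text{in homological degrees }-1,0.
\end{aligned}
$$
Apply $F$ to the resulting commutative cube. Its total complex, with the usual signs, is $F(D)$. The quantum sl(3) invariant is defined by the corresponding expansions $q^{-2}I-q^{-3}H$ and $q^2I-q^3H$, followed by the bracket. Hence (c) follows from (a) and (b).

## 3. The rank bound

Let $W$ be a pre-foam with $r$ facets. Give each facet $f$ a variable $x_f$, and let $g_f$ and $d_f$ be its genus and its number of dots. Put
$$
\Delta(x,y,w)=(x-y)(y-w)(w-x),\qquad
P_W=\prod_f(-3x_f^2)^{g_f}x_f^{d_f}\prod_{\text{seams}}\Delta(x_{f_1},x_{f_2},x_{f_3}),
$$
where $f_1,f_2,f_3$ are the facets at the seam in cyclic order.

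**Lemma 1.** *Rules (E1)–(E3) have exactly one solution:*
$$F(W)=(-1)^r\cdot\Big(\text{coefficient of }\prod_f x_f^2\text{ in }P_W\Big).\tag{1}$$
*It vanishes unless $\deg W=0$.*

*Proof.* Cutting every facet parallel to each of its boundary circles reduces $W$ to (E1) and (E3). This proves uniqueness.

Formula (1) visibly satisfies (E1). It satisfies (E3) because
$$\Delta=xy^2+yw^2+wx^2-x^2y-y^2w-w^2x.$$
For (E2), a nonseparating cut removes one factor $-3x_f^2$, and each of the three terms inserts $x_f^2$. For a separating cut, use the fact that the coefficient of $x^2$ in a polynomial $p(x,x)$ equals the coefficient of $x^2y^2$ in $(x^2+xy+y^2)p(x,y)$. This is immediate on monomials.

Finally, each seam accounts for three boundary circles. So $P_W$ is homogeneous of polynomial degree
$$\sum_f\big(2-\chi(f)+d_f\big)=2r+\tfrac12\deg W.\tag{2}$$
This proves the last claim. ∎

**Proposition 2.** $\operatorname{rank}F(\Gamma)\le\operatorname{Tait}(\Gamma)$.

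*Proof.* Let $G(W)$ be $(-1)^r$ times the sum of the coefficients of those monomials of $P_W$ in which every exponent is $2$ modulo $3$. Apart from $\prod x_f^2$, such monomials have degree greater than $2r$. By (2), $G(W)=F(W)$ whenever $\deg W\le0$.

*Step 1: we may replace $F$ by $G$.* Let $U_1,\dots,U_n$ be foams that are linearly independent in $F(\Gamma)$. By the definition of $F(\Gamma)$, there are foams $V_1,\dots,V_n$ with $\det F(V_iU_j)\ne0$. Some term of this determinant is nonzero, so the degrees of all $2n$ foams sum to zero.

Consequently, in every term of the determinant, either all the closed foams have degree zero or one has negative degree. In both cases the term is unchanged when $F$ is replaced by $G$. Thus $\det G(V_iU_j)\neq 0$. It now suffices to write the matrix $G(VU)$ as a sum of $\operatorname{Tait}(\Gamma)$ matrices of rank at most one.

*Step 2: $G$ is a sum over colourings.* Take the colours to be the cube roots of unity $1,\omega,\omega^2$. Put $\lambda=\omega-\omega^2$, so that $\lambda^2=-3$ and $\Delta(1,\omega,\omega^2)=\lambda^3$. The sum $\sum_{\zeta^3=1}\zeta^j(\lambda\zeta)^{-2}$ is $-1$ if $j\equiv2\pmod 3$ and is $0$ otherwise. Therefore
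$$G(W)=\sum_c\ \prod_f(\lambda c_f)^{2g_f-2}c_f^{d_f}\prod_{\text{seams}}\Delta(c_{f_1},c_{f_2},c_{f_3}),$$
where $c$ assigns a colour to each facet. Only assignments with three distinct colours at every seam contribute. We call these *colourings*.

Call a seam *negative* if its colours in cyclic order are $(1,\omega^2,\omega)$. Its factor $\Delta$ is then $-\lambda^3$, and any other seam has factor $\lambda^3$.

If $f$ has $b_f$ boundary circles, then $2g_f-2=-\chi(f)-b_f$. Assign one factor $(\lambda c_f)^{-1}$ to each boundary circle. The three such factors at a seam multiply to $\lambda^{-3}$, which cancels $\Delta$ up to its sign. Hence $G(W)=\sum_c w(W,c)$, where
$$w(W,c)=(-1)^{\#\{\text{negative closed seams}\}}\prod_{\zeta^3=1}(\lambda\zeta)^{-\chi(W_\zeta)}\,\zeta^{d(W_\zeta)}.\tag{3}$$
Here $W_\zeta$ is the compact surface formed by the facets of colour $\zeta$. We use (3) to define $w$ for coloured foams with boundary as well.

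*Step 3: cut along $\Gamma$.* A colouring of $VU$ consists of a Tait colouring $c$ of $\Gamma$ and independent extensions $c_U$, $c_V$ to $U$ and $V$. Fix $c$, and let $\Gamma_\zeta$ be the union of the closed edges and loops of colour $\zeta$. Dots add, and
$$\chi((VU)_\zeta)=\chi(V_\zeta)+\chi(U_\zeta)-\chi(\Gamma_\zeta).$$

It remains to split the sign contributed by the negative seams that meet $\Gamma$. The cyclic order at a vertex is determined by the plane and by whether the vertex is a source or a sink. So $c$ alone determines which vertices lie on negative seams. Number the negative sources, and separately the negative sinks, once and for all.

Each seam arc of $U$ joins a source to a sink, since seams are oriented. If $c$ extends to $U$, there are therefore equally many negative sources and sinks, say $m$, and the arcs joining them define a permutation $\pi_U\in S_m$. Define $\pi_V$ in the same way. The negative seams meeting $\Gamma$ correspond to the cycles of $\pi_V^{-1}\pi_U$, so they contribute the sign
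$$(-1)^m\operatorname{sgn}(\pi_V)\operatorname{sgn}(\pi_U).$$

The total contribution of $c$ to $G(VU)$ is thus
$$
\Big((-1)^m\prod_\zeta(\lambda\zeta)^{\chi(\Gamma_\zeta)}\Big)
\Big(\sum_{c_V}\operatorname{sgn}(\pi_V)\,w(V,c_V)\Big)
\Big(\sum_{c_U}\operatorname{sgn}(\pi_U)\,w(U,c_U)\Big).
$$
This is a constant times a function of $V$ times a function of $U$, so it is a matrix of rank at most one. ∎

## 4. Circles, digons and squares

A *small face* is a bounded disc face with $2k$ vertices, where $k\in\{0,1,2\}$.

Every nonempty web has one. To see this, take an innermost component and suppose it is not a loop. It has no bridge, since counting edge ends at sources and at sinks on one side of a bridge would give $0\equiv1\pmod3$. Its faces are therefore polygons, each with an even number $n$ of sides. Euler's formula gives $\sum(6-n)=12$. The unbounded face contributes at most $4$, so some bounded face has $n\le4$.

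Given a small face of $\Gamma$, unzip every second side, $k$ sides in all. The face becomes a loop, and the rest becomes the reduced web $\Gamma'$ of §2. Let $u_1,\dots,u_k$ be these unzips and $z_1,\dots,z_k$ the corresponding zips. Let $x$ denote a dot on the loop. For $0\le i\le 2-k$, define
$$
\varphi_i=z_k\cdots z_1\,x^i\,\iota:\ \Gamma'\to\Gamma,\qquad
\psi_i=\varepsilon\, x^i\,u_1\cdots u_k:\ \Gamma\to\Gamma'.
$$
Both have degree $2i+k-2$. A square has two choices of alternate sides. We call the resulting maps $\varphi',\psi'$ for $\Gamma'$ and $\varphi'',\psi''$ for $\Gamma''$.

**Lemma 3.** *We have $\psi_j\varphi_i=0$ if $i+j<2-k$, and $\psi_j\varphi_i=\pm1$ if $i+j=2-k$. For a square, also $\psi''\varphi'=\psi'\varphi''=0$.*

*Proof.* The foam $uz$ is obtained from the identity of $I$ by removing a disc from each sheet and attaching both new boundary circles to one new disc. In any closed foam, this multiplies $P_W$ by $\pm\Delta(x,y,w)$. Here $x,y$ are the variables of the two sheets, $w$ is a new variable, and the sign depends only on the local picture. The coefficient of $w^2$ in $\Delta$ is $y-x$. So (1) gives
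$$uz=\pm(x-y).$$

Let $y_l$ be a dot on the strand to which $z_l$ zips the loop. The zips are supported over disjoint discs, so
$$\psi_j\varphi_i=\pm\,\varepsilon\,x^{i+j}(x-y_1)\cdots(x-y_k)\,\iota .$$
The polynomial in the middle is monic in $x$ of degree $i+j+k$. By (E1), $\varepsilon x^n\iota$ is $-1$ for $n=2$ and is $0$ otherwise. This proves the first assertion.

In $\psi''\varphi'$, the four seam arcs form one circle. The cup of $\varphi'$ and the two middle half-discs of the unzips form an undotted disc facet bounded by this circle. The cap of $\psi''$ and the two middle half-discs of the zips form another. In any closed foam containing $\psi''\varphi'$, the variables $x,y$ of these two facets occur only in one cubic factor $\Delta$. No monomial of $P_W$ is then divisible by $x^2y^2$, so $\psi''\varphi'=0$. The same argument applies to $\psi'\varphi''$. ∎

**Proposition 4.** *For every small face, the corresponding map $\Phi$ below is a graded isomorphism:*
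$$
\begin{aligned}
(\varphi_0,\varphi_1,\varphi_2)&:F(\Gamma')\{-2\}\oplus F(\Gamma')\oplus F(\Gamma')\{2\}\to F(\Gamma)&&(k=0),\\
(\varphi_0,\varphi_1)&:F(\Gamma')\{-1\}\oplus F(\Gamma')\{1\}\to F(\Gamma)&&(k=1),\\
(\varphi',\varphi'')&:F(\Gamma')\oplus F(\Gamma'')\to F(\Gamma)&&(k=2).
\end{aligned}
$$
*The map $\Psi$ in the opposite direction, whose components are the $\psi$'s, is also bijective.*

*Proof.* In the three cases, $\operatorname{Tait}(\Gamma)$ equals
$$3\operatorname{Tait}(\Gamma'),\qquad 2\operatorname{Tait}(\Gamma'),\qquad \operatorname{Tait}(\Gamma')+\operatorname{Tait}(\Gamma'').$$
The first two counts are clear. For the square, fix the colours of the four legs. If they are all equal, both sides have two local extensions. If they form two adjacent pairs of different colours, both sides have one. Otherwise neither side has any.

We prove the proposition together with the statement that $F(\Gamma)$ is free of rank $\operatorname{Tait}(\Gamma)$. We use induction on the number of vertices and then on the number of loops, starting from the empty web.

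By Lemma 3, the matrix $\Psi\Phi$ is triangular with diagonal entries $\pm1$, after reordering its rows. It is therefore invertible, so $\Phi$ is injective and
$$F(\Gamma)=\operatorname{im}\Phi\oplus\ker\Psi.$$
By induction and the counts above, $\operatorname{im}\Phi$ is free of rank $\operatorname{Tait}(\Gamma)$. By Proposition 2, $\ker\Psi$ has rank zero. It is torsion-free, so it is zero. ∎

The three isomorphisms show that the graded rank obeys the rules defining $\langle\Gamma\rangle$. **This proves (a).**

Lemma 3 and Proposition 4 also give the following isomorphisms:
$$
\begin{aligned}
\text{loop:}\quad&\varepsilon:\ F(\Gamma)/(\operatorname{im}\iota\oplus\operatorname{im}x\iota)\cong F(\Gamma'),\qquad
(\varepsilon,\varepsilon x):\ F(\Gamma)/\operatorname{im}\iota\cong F(\Gamma')^2,\\
\text{digon:}\quad&\psi_0:\ F(\Gamma)/\operatorname{im}\varphi_0\cong F(\Gamma'),\\
\text{square:}\quad&\psi':\ F(\Gamma)/\operatorname{im}\varphi''\cong F(\Gamma'),\qquad
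\psi'':\ F(\Gamma)/\operatorname{im}\varphi'\cong F(\Gamma'').
\end{aligned}\tag{4}
$$

From now on, $\varphi_i$ and $\psi_i$ always refer to a digon. We need one isotopy.

**Lemma 5.** *Suppose that a leg of a digon ends at a vertex $v$ outside the digon. Let $u$ unzip that leg, and let $z$ be the corresponding zip. Then the unzipped web is $\Gamma'$, and $u\varphi_0=1=\psi_0z$.*

*Proof.* Unzipping joins the two sides of the digon to the other two edges at $v$. This gives $\Gamma'$, with the far vertex of the digon in place of $v$.

The foam $\varphi_0$ is the identity with a blister: a half-disc at the top of one sheet is replaced by two half-discs. In $u\varphi_0$, these two half-discs extend the other two sheets at $v$. The seam rises from $v$, turns down at the unzip, and turns up again at the blister. Locally the foam is thus three undotted discs along a single zigzag seam, and straightening the seam gives the identity. The second equality is the reflection of the first. ∎

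## 5. The Reidemeister moves

Bounded complexes of free abelian groups with isomorphic homology are homotopy equivalent. We apply this in each internal degree. By (a), it suffices to show that each move preserves the bigraded homology.

Fix the diagram outside the disc of the move. For a web $A$ in the disc, we also write $A$ for the complex obtained by inserting it and resolving the outside crossings. Foams over the disc are chain maps between these complexes, so the isomorphisms of §4 are isomorphisms of complexes.

Then $F(D)$ is the total complex of a *local complex*, formed from the crossings in the disc. If the local complex has a subcomplex or quotient complex of the form $X\xrightarrow{\cong}Y$, we may *cancel* it by passing to the quotient or the kernel. This preserves homology, because the cone of an isomorphism is acyclic. Signs of arrows are irrelevant for moves I and II.

### Move I

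Let $A$ be the arc, $O$ the arc with a loop beside it, and $B$ the digon web obtained by zipping the loop to the arc.

A positive curl gives $O\{-2\}\xrightarrow{z}B\{-3\}$. Since $zx^i\iota=\varphi_i$, the subcomplex
$$\iota A\oplus x\iota A\longrightarrow B\tag{5}$$
cancels by Proposition 4. What remains is $(x^2\iota A)\{-2\}\cong A$, in homological degree $0$.

A negative curl gives $B\{3\}\xrightarrow{u}O\{2\}$. By (4), the quotient complex $B\to O/\iota A$ is the map $(\varepsilon u,\varepsilon xu)=(\psi_0,\psi_1)$, so it cancels. What remains is $(\iota A)\{2\}\cong A$, again in homological degree $0$.

### Move II

The two crossings have opposite signs. So the middle term of the local complex lies in homological degree $0$ and has no grading shift. We omit the shifts of the other terms.

*Parallel strands.* The local complex is
$$H\xrightarrow{(u,\,z)}I\oplus HH\xrightarrow{(z,\,-u)}H,$$
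where $HH$, two stacked copies of $H$, contains a digon. By Lemma 5, $u\varphi_0=1$, so the subcomplex $\varphi_0H\to H$ cancels. By (4), this leaves
$$H\xrightarrow{(u,\,\psi_0z)}I\oplus H.$$
Since $\psi_0z=1$, the quotient complex $H\to H$ cancels. This leaves $I$.

*Antiparallel strands.* Smoothing both crossings gives a web $O$, consisting of a loop between two turnback arcs. Let $A$ denote these two arcs. Zipping the loop to one arc gives a digon web $B_1$ or $B_2$. Zipping it to both gives a square web $S$. The reductions of $S$ are $A$ and the pair $A''$ of uncrossed strands. The local complex is
$$B_1\xrightarrow{(u,\,z)}O\oplus S\xrightarrow{(z,\,-u)}B_2 .$$
Cancel the subcomplex (5), with $B=B_2$. Since $\varepsilon u=\psi_0$, this leaves
$$B_1\xrightarrow{(\psi_0,\,z)}A\oplus S.$$
Next cancel the quotient complex $B_1/\varphi_0A\to A$, using (4). Since $z\varphi_0=\varphi'$ by definition, this leaves $A\xrightarrow{\varphi'}S$. Finally cancel $A\to\varphi'A$. What remains is $S/\varphi'A\cong A''$, and this isomorphism has degree $0$.

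### Move III

By the fact quoted in §1, we need only the braid move with three negative crossings. On three upward strands, let $s$ be the web $H$ on strands 1 and 2, and let $t$ be $H$ on strands 2 and 3. Words denote stacked webs, read from the bottom, and $1$ denotes the three strands. One side of the move gives
$$sts\longrightarrow st\oplus ss\oplus ts\longrightarrow s\oplus t\oplus s\longrightarrow 1.\tag{6}$$
The differential deletes the $i$-th letter of a word by unzipping its middle edge, with sign $(-1)^{i-1}$. The other side gives the same complex with $s$ and $t$ exchanged, and with the same grading shifts. We reduce (6) to a complex that is symmetric in $s$ and $t$.

The web $sts$ has a square face with sides $e_1,e_2,e_3,e_4$:

```
  \ /      |
   o       |
   |       |      s
   o       |
  / \ e4  /
 /   \   /
|     \ /
|      o
| e1   | e3       t
|      o
|     / \
 \   /   \
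  \ / e2  \
   o       |
   |       |      s
   o       |
  / \      |
```

Unzipping $e_1,e_3$ gives the reduction $s$, with maps $\varphi',\psi'$. Unzipping $e_2,e_4$ gives the reduction $T$, with maps $\varphi'',\psi''$. The web $T$ consists of a sink joined to the three lower endpoints and a source joined to the three upper endpoints. For the digon in $ss$, we define $\varphi_0,\psi_0$ using the side $e_1$.

*First cancellation.* By Lemma 5, the differential sends $\varphi_0(a)\in ss$ to $(-a,0,a)\in s\oplus t\oplus s$. Cancel $\varphi_0s$ together with its image. This replaces $ss$ by $ss/\varphi_0s$ and identifies the two copies of $s$.

*Second cancellation.* Under the isomorphism $\psi_0:ss/\varphi_0s\cong s$, the component $sts\to ss/\varphi_0s$ of the differential is $-\psi_0u_{e_3}$. This equals $-\psi'$ by definition. By (4), the map $sts/\varphi''T\to ss/\varphi_0s$ is therefore a well-defined isomorphism. It is a quotient complex, and cancelling it leaves
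$$T\longrightarrow st\oplus ts\longrightarrow s\oplus t\longrightarrow1.\tag{7}$$

The last two differentials in (7) still delete the $i$-th letter with sign $(-1)^{i-1}$. To find the first, let $u$ unzip the upper $s$. The component $T\to st$ is
$$u\,\varphi''=u\,z_{e_2}z_{e_4}\iota=z_{e_2}\,(u\,z_{e_4}\iota)=z_{e_2}.$$
The last equality is Lemma 5: the foam $z_{e_4}\iota$ creates a digon on an edge at the source of $T$, and $u$ unzips the leg between that digon and the source. In the same way, the component $T\to ts$ is $z_{e_4}$.

Thus both components of the first differential are the zip that creates the unique edge joining the two letters. This description of (7), including its signs and gradings, is symmetric in $s$ and $t$. The same argument, reflected left to right, therefore reduces the other side of the move to the same complex.

**This proves (b), and with it the Theorem.** ∎
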